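\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathcal H^{N-1}}
\newcommand{\bu}{\mathbf u}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\tr}{tr}

\title[The whole Robin spectrum]{An isoperimetric inequality for the whole spectrum of the Laplacian with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bossel--Daners inequality compares the first Robin eigenvalue of a set with that of a ball. We compare all the eigenvalues at once with those of a family of disjoint balls of no greater total measure. In every dimension and for every Robin parameter $\beta>0$, the comparison holds for the entire spectrum up to a shift of order $\beta^2$, and it takes the form of a trace inequality with sharp constant. Its pointwise version gives the optimal constants in domain-independent inequalities of Cwikel--Lieb--Rozenblum and Lieb--Thirring type. Below an explicit threshold no shift is needed, and there we determine exactly which finite sequences are the first Robin eigenvalues of a set of given measure.
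\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta>0$ and $N\ge2$. Throughout the paper $\Omega\subset\R^N$ is a bounded open Lipschitz set, possibly disconnected, with outer unit normal $\nu$. We study the eigenvalue problem
\begin{equation}\label{problem}
\left\{
\begin{array}{ll}
-\Delta u=\lambda u & \mbox{in $\Omega$,}\\[2mm]
\dfrac{\partial u}{\partial \nu}+\beta u=0 & \mbox{on $\partial\Omega$,}
\end{array}
\right.
\end{equation}
whose weak formulation, for $u\in H^1(\Omega)$, is
\[
\int_\Omega\nabla u\cdot\nabla\phi\,dx+\beta\int_{\partial\Omega}u\phi\,d\h=\lambda\int_\Omega u\phi\,dx\qquad\forall\phi\in H^1(\Omega).
\]
We write $\lambda_j=\lambda_j(\Omega)$ for the eigenvalues, in increasing order and with multiplicity, and $u_j$ for a corresponding orthonormal basis of $L^2(\Omega)$. By $B_r$ we mean a ball of radius $r$, and $\omega_N=|B_1|$. The ball with the same measure as $\Omega$ is $\Omega^\sharp=B_R$.

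We shall compare $\Omega$ with a family of balls, one for each eigenvalue, which together have measure at most $|\Omega|$. The two main results are the following.

\begin{theorem}\label{th_all}
Set $\tau_2=1$, and $\tau_N=2N+1$ for $N\ge3$. Then
\begin{equation}\label{pointwise}
\sum_{j=1}^\infty\frac{u_j(x)^2}{(\lambda_j+\tau_N\beta^2)^N}\le\frac{1}{\omega_N(N\beta)^N}\qquad\mbox{for all }x\in\Omega,
\end{equation}
and consequently
\begin{equation}\label{trace}
\sum_{j=1}^\infty\left(\frac{N\beta}{\lambda_j+\tau_N\beta^2}\right)^N\le R^N.
\end{equation}
\end{theorem}

\begin{theorem}\label{th_low}
Define $r_j>0$ by $\lambda_1(B_{r_j})=\lambda_j(\Omega)$, and set $c_N=10^{-7}N^{-3}$. If $\lambda_k\le c_Nr_1^{-2}$, and in particular if $\lambda_k\le c_NR^{-2}$, then
\begin{equation}\label{packing}
r_1^N+r_2^N+\dots+r_k^N\le R^N.
\end{equation}
Equality holds if and only if $\Omega$ is a union of $k$ disjoint balls.
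\end{theorem}

Since $\lambda_1(B_\rho)\le N\beta/\rho$, inequality \eqref{trace} provides radii $\rho_j$ such that
\[
\sum_{j=1}^\infty|B_{\rho_j}|\le|\Omega|\qquad\mbox{and}\qquad\lambda_1(B_{\rho_j})\le\lambda_j(\Omega)+\tau_N\beta^2\quad\mbox{for all }j\ge1.
\]
No smallness of $\beta$ or $\Omega$ is required. In every dimension the constant on the right of \eqref{trace} is optimal, and the exponent $N$ cannot be lowered. In the plane the inequality reads
\begin{equation}\label{planar}
\sum_{j=1}^\infty\frac1{(\lambda_j+\beta^2)^2}\le\frac{|\Omega|}{4\pi\beta^2}.
\end{equation}
Here the shift is optimal too. Inequality \eqref{planar} is asymptotically attained both by small disks and by large squares, and \eqref{pointwise} is an equality at the center of every disk.

Theorem \ref{th_low} removes the shift from the lower part of the spectrum. Its hypothesis forces $\beta r_1$ to be small, and we have not tried to optimize $c_N$, but the order $r_1^{-2}$ of the threshold is the right one. As $\beta R\to0$, a number of eigenvalues of order $(\beta R)^{-N}$ can lie below $c_NR^{-2}$, and their ratios can be of order $(\beta R)^{-1}$. We shall see that \eqref{packing} is the only restriction on them. For Dirichlet conditions, to our knowledge, not even the range of $(\lambda_1,\lambda_2)$ is known explicitly (see \cite{BBF}).

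Talenti's comparison principle \cite{Ta} was brought to Robin conditions by Alvino, Nitsch and Trombetti \cite{ANT}, and the two questions left open there have recently been answered in \cite{P1,P2}. Our starting point is the planar $L^2$ comparison of \cite{ANT}. When the source concentrates at a point, that comparison bounds the $L^2$ norm of the Green function, and hence gives
\[
\sum_j\lambda_j^{-2}\le\frac{|\Omega|}{4\pi\beta^2}\Big(1+\beta R+\frac{\beta^2R^2}2\Big).
\]
This suggests that an isoperimetric inequality should hold for the spectrum as a whole.

In our notation the Bossel--Daners inequality \cite{Bo,D06,BD,BG10} is $r_1\le R$, and Kennedy's inequality for the second eigenvalue \cite{Ke} is $2r_2^N\le R^N$. Antunes, Freitas and Kennedy \cite{AFK} conjectured that $k$ equal balls minimize $\lambda_k$ for small $\beta$, that is, $kr_k^N\le R^N$. That question is the subject of the recent preprint \cite{P3}, and its analogue for unions of rectangles is treated in \cite{FK}. Such statements bound one term of the sequence $(r_j^N)$ at a time, whereas \eqref{packing} bounds the sum of the terms. In the same way, the domain-independent estimates of Daners \cite{D00a,D00b} lead to $\lambda_j\ge c\,j^{1/N}$, which is not enough to bound the series in \eqref{trace}. For the existence of optimal shapes for higher eigenvalues and for functions of several eigenvalues we refer to \cite{BG19,Na}.

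For $N=2$ we prove Theorem \ref{th_all} by refining the level set argument of \cite{ANT}. For $N\ge3$ we use the Alexandrov--Bakelman--Pucci method in the spirit of Cabr\'e \cite{C97,C08}, with a barrier that solves the Monge--Amp\`ere equation known from the theory of moment measures \cite{CK}. The proof of Theorem \ref{th_low} is independent of these arguments. It borrows the normalized eigenfunction map from \cite{LOT}, the growing of regions from \cite{LR}, the argument of Cheeger \cite{Ch}, and the comparison with subsets from the free discontinuity approach \cite{BG10,Na}. These are applied to a concave function of a Gram matrix, which keeps track of balls of different sizes.

Section \ref{sec_prel} collects what we need about balls and sets of finite perimeter. Both theorems are proved in Section \ref{sec_proof}. In Section \ref{sec_appl} we deduce sharp Lieb--Thirring and heat kernel bounds and describe the range of the first eigenvalues. The last section contains the examples showing optimality, together with some open problems.

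\section{Notation and Preliminaries}\label{sec_prel}

The eigenvalues are nondecreasing in $\beta$, and replacing $(\Omega,\beta)$ by $(t\Omega,\beta/t)$ multiplies them by $t^{-2}$. Let $\ell(v)$ be the first eigenvalue of a ball of measure $v$. The Bossel--Daners inequality states that
\begin{equation}\label{BD}
\lambda_1(\Omega)\ge\ell(|\Omega|),
\end{equation}
with equality only if $\Omega$ is a ball (see \cite{BD} for Lipschitz sets). Comparison with the Neumann problem and the Payne--Weinberger inequality \cite{PW} give
\begin{equation}\label{second}
\lambda_2(B_s)\ge\frac{\pi^2}{4s^2}.
\end{equation}

\begin{lemma}\label{lem_ball}
For all $s>0$,
\begin{equation}\label{ballbounds}
\frac{N\beta}s-\beta^2\le\lambda_1(B_s)\le\frac{N\beta}s.
\end{equation}
Moreover $\ell$ is a smooth, decreasing and convex bijection of $(0,\infty)$, and $p(v)=-v\ell'(v)/\ell(v)$ satisfies $1/N\le p\le 2/N$.
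\end{lemma}

\begin{proof}
A constant test function gives the upper bound. The lower bound follows from
\[
\beta\int_{\partial B_s}u^2\,d\h=\frac\beta s\int_{B_s}\operatorname{div}(u^2x)\,dx\ge\Big(\frac{N\beta}s-\beta^2\Big)\int_{B_s}u^2dx-\int_{B_s}|\nabla u|^2dx.
\]
Let $\zeta$ solve $\zeta''+\frac{N-1}t\zeta'+\zeta=0$ with $\zeta(0)=1$, $\zeta'(0)=0$. For $t$ between $0$ and the first zero of $\zeta$, put $b(t)=-t\zeta'/\zeta>0$. The unit ball with Robin parameter $b(t)$ has first eigenvalue $t^2$, so $t^2\ge Nb-b^2$. The equation for $\zeta$ then gives
\[
z:=\frac{tb'}b=\frac{t^2}b+b-(N-2)\ge2 .
\]
Thus $b$ increases from $0$ to $\infty$, and the graph of $\ell$ is parametrized by $v=\omega_N(b/\beta)^N$, $\ell=\beta^2t^2/b^2$. Hence $p=\frac2N(1-\frac1z)\in[\frac1N,\frac2N]$. Since $b\le z+N-2\le Nz/2$, we have $tz'=(2-z)t^2/b+zb\le Nz^2/2$. Therefore
\[
v\frac{dp}{dv}=\frac{2tz'}{N^2z^3}\le\frac1{Nz}<p,\qquad \frac{v^2\ell''}{\ell}=p^2+p-v\frac{dp}{dv}>0.\qedhere
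\]
\end{proof}

Let $w\in C^\infty(\R^N)$ be positive. For a bounded set $E$ of finite perimeter, with reduced boundary $\partial^*E$, we put $P_w(E)=\int_{\partial^*E}w^2d\h$. If $|E|>0$, then
\begin{equation}\label{BDsets}
\int_E|\nabla w|^2dx+\beta P_w(E)\ge\ell(|E|)\int_Ew^2dx .
\end{equation}
Indeed, for smooth open sets this follows from \eqref{BD}. A general $E$ is the $L^1$ limit of uniformly bounded smooth open sets whose perimeter measures converge weakly to that of $E$ \cite[Theorem 13.8]{Ma}.

For bounded sets $E\subset A$ of finite perimeter, the weighted area of the cut which separates $E$ from the rest of $A$ is
\[
I_A(E)=\tfrac12\big(P_w(E)+P_w(A\setminus E)-P_w(A)\big).
\]
If $Z$ has locally finite perimeter, \cite[Theorem 16.3]{Ma} gives $I_A(A\cap Z)=\int_{A^{(1)}\cap\partial^*Z}w^2d\h$, where $A^{(1)}$ is the set of points at which $A$ has density one. So, for a Lipschitz function $h$ and a Borel function $\phi\ge0$, the coarea formula takes the form
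\begin{equation}\label{coarea}
\int_\R\phi(t)\,I_A(A\cap\{h>t\})\,dt=\int_A\phi(h)\,|\nabla h|\,w^2dx .
\end{equation}

\section{Proof of Theorem \ref{th_all} and Theorem \ref{th_low}}\label{sec_proof}

Let $H$ be the operator $-\Delta+\tau_N\beta^2$ with the Robin condition, and let $G=H^{-1}$. For $f\in L^2(\Omega)$, the function $u=Gf\in H^1(\Omega)$ is determined by
\begin{equation}\label{weak}
Q(u,\phi):=\int_\Omega(\nabla u\cdot\nabla\phi+\tau_N\beta^2u\phi)\,dx+\beta\int_{\partial\Omega}u\phi\,d\h=\int_\Omega f\phi\,dx
\end{equation}
for all $\phi\in H^1(\Omega)$. Testing with the negative part of $u$ shows that $G$ preserves positivity, so $|Gf|\le G|f|$. We set
\[
\kappa=\frac1{N\omega_N^{1/N}\beta}.
\]
Theorem \ref{th_all} rests on an endpoint estimate for $G$ with constant exactly $\kappa$. We begin with the plane.

\begin{lemma}\label{lem_plane}
If $N=2$, then $\|Gf\|_{L^2(\Omega)}\le\kappa\|f\|_{L^1(\Omega)}$ for all $f\in L^2(\Omega)$.
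\end{lemma}

\begin{proof}
We may assume $f\ge0$ and, by scaling, $\beta=1$. Let $u=Gf$, $U_t=\{u>t\}$ and $\mu(t)=|U_t|$. Let $P_i(t)$ be the perimeter of $U_t$ relative to $\Omega$, and put
\[
P_e(t)=\mathcal H^1(\partial\Omega\cap\{u>t\}),\quad K_i(t)=\int_{\Omega\cap\{u<t\}}u\,dx,\quad K_e(t)=\int_{\partial\Omega\cap\{u<t\}}u\,d\mathcal H^1,
\]
and $K=K_i+K_e$. In \eqref{weak} we choose the nonnegative function $\phi=1-\min\{(u-t)_+,\varepsilon\}/\varepsilon$. As $\varepsilon\to0$ we obtain
\[
-\frac d{dt}\int_{U_t}|\nabla u|^2dx\le K(t)\qquad\mbox{for a.e. }t>0.
\]
The coarea formula and the Cauchy--Schwarz inequality give $P_i^2\le-\mu'K$, and hence also $2tP_i\le K-t^2\mu'$. For a.e.\ $t$ the perimeter of $U_t$ in $\R^2$ is $P_i+P_e$. The isoperimetric inequality therefore yields
\begin{equation}\label{levels}
4\pi t\mu\le t(P_i+P_e)^2\le-\mu'\,(tK+t^2P_e)+P_eK+tP_e^2 .
\end{equation}
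We integrate over $(0,\infty)$ and split the right-hand side into three parts. We use Fubini's theorem and the inequality $\int_0^\infty\phi(t)(-\mu')\,dt\le\int_\Omega\phi(u)\,dx$, valid for Borel $\phi\ge0$. Writing $a=u(x)$, $b=u(y)$, and integrating with respect to area on $\Omega$ and length on $\partial\Omega$, we find
\begin{align*}
\int_0^\infty-\mu'\,tK_i\,dt&\le\iint_{\Omega\times\Omega}ab\,\mathbf 1_{b<a}\le\frac12\Big(\int_\Omega u\Big)^2,\\
\int_0^\infty\big[-\mu'(tK_e+t^2P_e)+P_eK_i\big]dt&\le\iint_{\Omega\times\partial\Omega}\big[ab\,\mathbf 1_{b<a}+a^2\mathbf 1_{b>a}+a(b-a)_+\big]\\
&\le\int_\Omega u\int_{\partial\Omega}u,\\
\int_0^\infty(P_eK_e+tP_e^2)\,dt&=\iint_{\partial\Omega\times\partial\Omega}\Big[a(b-a)_++\frac12\min\{a,b\}^2\Big]\\
&=\frac12\Big(\int_{\partial\Omega}u\Big)^2 .
\end{align*}
The last equality is obtained by symmetrizing the integrand in $a$ and $b$. Finally, \eqref{weak} with $\phi=1$ gives $\int_\Omega u+\int_{\partial\Omega}u=\int_\Omega f$. So \eqref{levels} implies $2\pi\int_\Omega u^2\le\frac12(\int_\Omega f)^2$, which is the claim.
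\end{proof}

In higher dimensions we touch the solution from above with translates of the following barrier.

\begin{lemma}\label{lem_barrier}
There are $g\in C^2(\R^N)$ and $d>0$ such that $D^2g$ is positive definite, $\nabla g$ is a diffeomorphism of $\R^N$ onto $\{|\xi|<\beta\}$, and
\[
\det D^2g=d\,e^{-Ng},\qquad \Delta g+|\nabla g|^2\le(2N+1)\beta^2 .
\]
\end{lemma}

\begin{proof}
Consider, for continuous $g_0\ge0$ on $[0,\infty)$, the equation
\[
g_0(r)=\int_0^rs\,a(s)\,ds,\qquad a(s)=\Big(N\int_0^1t^{N-1}e^{-Ng_0(st)}dt\Big)^{1/N}.
\]
By Minkowski's inequality, $a(s)$ is a $1$-Lipschitz function of $g_0$ for the uniform norm on $[0,s]$. Picard iteration thus gives a global solution. It is increasing, so $e^{-g_0}\le a\le1$. Differentiating $g_0'(r)^N=N\int_0^rs^{N-1}e^{-Ng_0}ds$ we get
\[
a^{N-1}g_0''=e^{-Ng_0},\qquad\mbox{whence}\qquad 0<g_0''\le a\le1 .
\]
The Hessian of $g_0(|x|)$ has eigenvalues $g_0''$ and, with multiplicity $N-1$, $a=g_0'/r$. Both tend to $1$ at the origin, so $g_0(|x|)$ is of class $C^2$. By convexity $g_0$ grows at least linearly, and therefore $b=\lim_{r\to\infty}g_0'(r)$ is finite.

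Again by convexity, $g_0(r)-g_0(rt)$ is nondecreasing in $r$ for $0<t<1$. Hence $q=ae^{g_0}\ge1$ is nondecreasing. From $(e^{g_0})'=rq$ we deduce $e^{g_0}\le q\,(1+r^2/2)$, and so
\[
g_0'=rqe^{-g_0}\ge \frac r{1+r^2/2}.
\]
Taking $r=\sqrt2$ gives $b^2\ge1/2$. The function $g(x)=g_0(\beta|x|/b)$ satisfies $\Delta g\le N\beta^2/b^2\le2N\beta^2$, and it has all the required properties.
\end{proof}

\begin{lemma}\label{lem_ABP}
If $N\ge3$, then $\|Gf\|_{L^\infty(\Omega)}\le\kappa\|f\|_{L^N(\Omega)}$ for all $f\in L^N(\Omega)$.
\end{lemma}

\begin{proof}
By positivity and density we may assume $0\le f\in C_c^\infty(\Omega)$. Then $u=Gf$ is nonnegative and smooth in $\Omega$. Fix $x_0\in\Omega$ with $u(x_0)>0$.

For $y\in\R^N$ let $\varphi(x)=e^{g(x-y)}$. We have $\Delta\varphi\le\tau_N\beta^2\varphi$ and $|\nabla\varphi|\le\beta\varphi$, so Green's formula gives $Q(\varphi,\phi)\ge0$ for all $\phi\ge0$. Let $c$ be the maximum of $u/\varphi$ on the support of $f$. The function $\phi=(u-c\varphi)_+$ vanishes on that support, and hence
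\[
Q(\phi,\phi)=Q(u,\phi)-c\,Q(\varphi,\phi)\le\int_\Omega f\phi\,dx=0 .
\]
Thus $u\le c\varphi$ in $\Omega$. We conclude that, for every $y$, the function $u(x)e^{-g(x-y)}$ attains a positive maximum over $\Omega$ at an interior point $x$. At such a point $\nabla\log u(x)=\nabla g(x-y)$.

On the open set $O=\{x\in\Omega:|\nabla u|<\beta u\}$ define the $C^1$ map
\[
T(x)=x-(\nabla g)^{-1}(\nabla\log u(x)).
\]
Let $\mathcal C$ be the relatively closed set of those $x\in O$ which are maximum points of $u\,e^{-g(\cdot-T(x))}$ in $\Omega$. We have just shown that $T(\mathcal C)=\R^N$. If $x\in\mathcal C$ and $y=T(x)$, the matrix $Z=D^2g(x-y)-D^2\log u(x)$ is positive semidefinite, and
\[
\tr Z=(\Delta g+|\nabla g|^2)(x-y)-\frac{\Delta u(x)}{u(x)}\le\frac{f(x)}{u(x)} .
\]
Moreover $DT(x)=D^2g(x-y)^{-1}Z$. Using the arithmetic-geometric mean inequality, the equation for $g$, and the maximality of $x$, we obtain
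\begin{align*}
0\le\det DT(x)&\le\frac1d\left(\frac{f(x)}{Nu(x)e^{-g(x-y)}}\right)^N\le\frac1d\left(\frac{f(x)}{Nu(x_0)e^{-g(x_0-y)}}\right)^N\\
&=\frac1{\det D^2g(x_0-y)}\left(\frac{f(x)}{Nu(x_0)}\right)^N .
\end{align*}
By the area formula,
\begin{align*}
\omega_N\beta^N=\int_{\R^N}\det D^2g(x_0-y)\,dy&\le\int_{\mathcal C}\det D^2g(x_0-T(x))\,\det DT(x)\,dx\\
&\le\frac{\|f\|^N_{L^N(\Omega)}}{N^Nu(x_0)^N}.
\end{align*}
This is the desired bound for $u(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_all}]
The operator $G$ is symmetric. Hence Lemmas \ref{lem_plane} and \ref{lem_ABP} and duality give, in every dimension and for bounded $f$,
\[
\|Gf\|_{L^\infty}\le\kappa\|f\|_{L^N},\qquad\|Gf\|_{L^{N/(N-1)}}\le\kappa\|f\|_{L^1}.
\]
Since $|Gf|\le G|f|$, these bounds hold for complex $f$ as well. By the Riesz--Thorin theorem,
\[
\|Gf\|_{L^q}\le\kappa\|f\|_{L^p}\qquad\mbox{for }1\le p\le N,\quad\frac1q=\frac1p-\frac1N .
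\]
We apply this $N$ times, with $p=N/i$ for $i=N,\dots,1$, and obtain $\|G^Nf\|_{L^\infty}\le\kappa^N\|f\|_{L^1}$. It follows that, for every $k$,
\[
\sum_{j=1}^k\frac{\big(\int_\Omega fu_j\,dx\big)^2}{(\lambda_j+\tau_N\beta^2)^N}\le\int_\Omega f\,G^Nf\,dx\le\kappa^N\|f\|_{L^1}^2 .
\]
Take $f=\mathbf 1_B/|B|$, where $B$ is a ball shrinking to $x$, and then let $k\to\infty$. As the $u_j$ are continuous in $\Omega$, this proves \eqref{pointwise}. Integration over $\Omega$ gives \eqref{trace}.
\end{proof}

We turn to Theorem \ref{th_low}. Set $\theta=N/(N+1)$ and $L=2c_N$. For $m\ge0$ define
\[
\Phi(m)=\inf_{v>0}\Big\{m\,\ell(v)+\frac{\beta v}{\omega_N}\Big\},\qquad\Psi(m)=\min\{\Phi(m),Lm\}.
\]
Both functions are concave and nondecreasing, and vanish at $0$. From \eqref{ballbounds} we get
\begin{equation}\label{Phi}
(N+1)\beta m^\theta-\beta^2m\le\Phi(m)\le(N+1)\beta m^\theta .
\end{equation}
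For a positive semidefinite matrix $X$ we put $S(X)=\tr\Psi(X)$. In the next lemma, (ii) is a case of Rotfel'd's subadditivity inequality, and (iii) improves on it when $X$ already has mass in the direction that is added.

\begin{lemma}\label{lem_matrix}
Let $X,Y$ be positive semidefinite matrices and let $a$ be a vector. Then
\begin{enumerate}[(i)]
\item $S(X)\le S(X+Y)\le S(X)+L\tr Y$;
\item $S(X+a\otimes a)\le S(X)+\Phi(|a|^2)$;
\item if $a\otimes a\le tX$ for some $t>0$, then
\[
S(X+a\otimes a)\le S(X)+(N+1)\beta\,|a|^{2\theta}\big(\log(1+t)\big)^{1-\theta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_i$ and $y_i$ be the ordered eigenvalues of $X$ and $X+Y$. Then $x_i\le y_i$ and $\sum(y_i-x_i)=\tr Y$. Since $0\le\Psi'\le L$, (i) follows.

If $Y=a\otimes a$, the eigenvalues interlace, so the intervals $(x_i,y_i)$ are disjoint. Their union $J$ has measure $|a|^2$, and $S(X+Y)-S(X)=\int_J\Psi'$. As $\Psi'$ is nonincreasing, this is at most $\Psi(|a|^2)$, which gives (ii).

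In case (iii) the vector $a$ lies in the range of $X$. Restricting to that range, we may assume $X$ invertible, and the hypothesis gives $X^{-1}a\cdot a\le t$. Hence
\[
\int_J\frac{dx}x=\log\frac{\det(X+a\otimes a)}{\det X}=\log(1+X^{-1}a\cdot a)\le\log(1+t).
\]
By concavity and \eqref{Phi}, $\Psi'(x)\le\Psi(x)/x\le(N+1)\beta x^{\theta-1}$. H\"older's inequality $\int_Jx^{\theta-1}dx\le|J|^\theta(\int_Jdx/x)^{1-\theta}$ completes the proof.
\end{proof}

The heart of Theorem \ref{th_low} is a vector-valued form of the Bossel--Daners inequality, with constants independent of the number of components.

\begin{lemma}\label{lem_vector}
Assume $\beta\le c_N$. Let $\bu\in H^1(\Omega;\R^k)$, and suppose that all the eigenvalues of $\Gamma=\int_\Omega\bu\otimes\bu\,dx$ are less than $3/2$. Then
\begin{equation}\label{vector}
S(\Gamma)\le\frac12\int_\Omega\big(|\nabla\bu|^2+|\nabla|\bu||^2\big)dx+\beta\int_{\partial\Omega}|\bu|^2d\h+\frac{\beta|\Omega|}{\omega_N}.
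\end{equation}
\end{lemma}

\begin{proof}
Both sides are unchanged if we append a zero component to $\bu$, and both are continuous for strong convergence in $H^1$. For the term $|\nabla|\bu||^2$, continuity follows from dominated convergence, since $\nabla\bu=0$ a.e.\ on $\{\bu=0\}$. We may therefore assume that one component of $\bu$ is a positive constant and the others belong to $C_c^\infty(\R^N)$.

Then $w=|\bu|$ is smooth and bounded away from zero, $n=\bu/w$ is smooth and Lipschitz, and $|\nabla\bu|^2=|\nabla w|^2+w^2|\nabla n|^2$. For $E\subset\Omega$ set
\[
M(E)=\int_Ew^2dx,\qquad D(E)=\int_E|\nabla n|^2dM,\qquad\Gamma_E=\int_En\otimes n\,dM .
\]
If $E$ has finite perimeter in $\R^N$, set also
\[
\F(E)=\int_E|\nabla w|^2dx+\beta P_w(E)+\frac{\beta|E|}{\omega_N}+\frac12D(E)-S(\Gamma_E).
\]
We have to prove that $\F(\Omega)\ge0$.

For $L^1$ convergence of sets, $P_w$ is lower semicontinuous and the other terms are continuous. The perimeter is bounded on sublevel sets of $\F$. Hence the minimizers of $\F$ form a nonempty compact family, and we choose one, $A$, of least measure. As $\F(\emptyset)=0$, it suffices to show that $|A|=0$.

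Suppose that $|A|>0$, and write $I=I_A$. If $E\subset A$ has finite perimeter and positive measure, then $\F(A)<\F(A\setminus E)$. By \eqref{BDsets} and the definition of $\Phi$, this implies
\begin{equation}\label{minimal}
\Phi(M(E))+\frac12D(E)<2\beta I(E)+S(\Gamma_A)-S(\Gamma_{A\setminus E}).
\end{equation}
We shall find a set $E$ which violates \eqref{minimal}. Put $\rho=16(N+1)\sqrt\beta$ and $\delta=5\rho$. Note that $\delta<1/2$, because $\beta\le c_N$.

\medskip
\noindent\emph{Step 1. Let $E,F\subset A$ be disjoint, with $E$ of finite perimeter and $0<M(E)\le M(F)$. If $n(E\cup F)$ has diameter at most $\delta$, then $M(E)\le1$ and}
\begin{equation}\label{expansion}
M(E)^\theta+\frac4\beta D(E)\le16\,I(E).
\end{equation}

Let $m=M(E)$. For $\xi\in n(E\cup F)$ we have $n\cdot\xi\ge7/8$ on $E\cup F$. So $\frac{49}{64}\cdot2m\le\Gamma\xi\cdot\xi\le\frac32$, and $m\le1$.

Let $q$ be the mean of $n$ on $F$ with respect to $M$. Then $|q|\le1$, $|n-q|\le\delta$ on $E$, and $\Gamma_{A\setminus E}\ge\Gamma_F\ge m\,q\otimes q$. With $t=1+\frac1{8N}$, Young's inequality gives
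\[
n\otimes n\le t\,q\otimes q+(8N+1)(n-q)\otimes(n-q).
\]
Integrating over $E$ we get $\Gamma_E\le a\otimes a+Y$, where $a=\sqrt{tm}\,q$, $Y\ge0$ and $\tr Y\le(8N+1)\delta^2m$. Since $a\otimes a\le t\,\Gamma_{A\setminus E}$, parts (i) and (iii) of Lemma \ref{lem_matrix} yield
\[
S(\Gamma_A)-S(\Gamma_{A\setminus E})\le(N+1)\beta m^\theta\big(t^N\log(1+t)\big)^{\frac1{N+1}}+L(8N+1)\delta^2m .
\]
Now $t^N\log(1+t)\le e^{1/8}\log\frac{33}{16}<\frac56$, and $(\frac56)^{1/(N+1)}\le1-\frac1{6(N+1)}$. Also $(8N+1)(N+1)^2\le20N^3$, so that
\[
L(8N+1)\delta^2=6400\,L\,(8N+1)(N+1)^2\beta\le0.03\,\beta .
\]
Using \eqref{Phi} and $m\le m^\theta$, we arrive at
\[
\Phi(m)-\big(S(\Gamma_A)-S(\Gamma_{A\setminus E})\big)\ge\Big(\frac16-0.03-\beta\Big)\beta m^\theta\ge\frac\beta8m^\theta .
\]
Together with \eqref{minimal}, this proves \eqref{expansion}.

\medskip
Let $\Sigma$ be the support of the image under $n$ of the measure $M$ restricted to $A$. For $\xi\in\Sigma$ and $t>0$, the set $E_t(\xi)=A\cap\{|n-\xi|<t\}$ has positive measure.

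\medskip
\noindent\emph{Step 2. No two points $\xi,\xi'\in\Sigma$ satisfy $2\rho\le|\xi-\xi'|\le3\rho$.}

Suppose they do, and label them so that $M(E_\rho(\xi))\le M(E_\rho(\xi'))$. For a.e.\ $t\in(0,\rho)$, Step 1 applies to $E=E_t(\xi)$ and $F=E_\rho(\xi')$. Consider the nondecreasing functions
\[
m(t)=M(E_t(\xi))\in(0,1],\qquad y(t)=\frac4\beta D(E_t(\xi)).
\]
By \eqref{coarea} with $h=-|n-\xi|$ and the Cauchy--Schwarz inequality, $I(E_t(\xi))\le\frac12\sqrt{\beta m'y'}$ for a.e.\ $t$. Thus \eqref{expansion} becomes
\[
m^\theta+y\le8\sqrt{\beta\,m'y'}\qquad\mbox{a.e. in }(0,\rho).
\]
In particular $y'>0$ a.e., so $y>0$. Let $\alpha=\frac{2N}{2N+1}$, which satisfies $\theta(2-\alpha)=\alpha$. Since $m\le1$, we have $(m^\theta+y)^2\ge m^\alpha\max\{y^\alpha,y^2\}$. The integral of the derivative of a nondecreasing function is at most its increment, and so
\begin{align*}
\rho&\le8\sqrt\beta\int_0^\rho\Big(\frac{m'}{m^\alpha}\Big)^{1/2}\Big(\frac{y'}{\max\{y^\alpha,y^2\}}\Big)^{1/2}dt\\
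&\le8\sqrt\beta\,\Big(\int_0^1\frac{ds}{s^\alpha}\Big)^{1/2}\Big(\int_0^\infty\frac{ds}{\max\{s^\alpha,s^2\}}\Big)^{1/2}\\
&=8\sqrt{\beta(2N+1)(2N+2)}<\rho .
\end{align*}
This contradiction proves the claim.

\medskip
\noindent\emph{Step 3. Conclusion.}

Fix $\xi\in\Sigma$ and let $C=E_{2\rho}(\xi)$. By Step 2, $|n-\xi|>3\rho$ a.e.\ in $A\setminus C$. Let $\chi$ be a bounded Lipschitz function equal to $1$ where $|n-\xi|\le2\rho$ and to $0$ where $|n-\xi|\ge3\rho$. Almost everywhere in $A$ we have $\chi=\mathbf 1_C$ and $\nabla\chi=0$. In particular $C=A\cap\{\chi>t\}$ up to a null set for $0<t<1$. Hence $C$ has finite perimeter, and \eqref{coarea} gives $I(C)=0$.

Let $a_i$ be a median of the component $n_i$ on $C$ with respect to $M$, and let $h$ be the positive or the negative part of $n_i-a_i$. For a.e.\ $t>0$, either $E=C\cap\{h>t\}$ is a null set, or Step 1 applies with $F=C\setminus E$. In both cases $M(E)\le16I(E)$. We multiply by $2t$, integrate, and use \eqref{coarea} for $\chi h$:
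\[
\int_Ch^2dM\le32\int_Ch|\nabla h|\,dM,\qquad\mbox{hence}\qquad\int_Ch^2dM\le1024\int_C|\nabla h|^2dM .
\]
Let $\bar n$ be the mean of $n$ on $C$. Summing over both signs and all components, we get $\int_C|n-\bar n|^2dM\le1024\,D(C)$. Since
\[
\Gamma_C=M(C)\,\bar n\otimes\bar n+\int_C(n-\bar n)\otimes(n-\bar n)\,dM
\]
and $|\bar n|\le1$, parts (i) and (ii) of Lemma \ref{lem_matrix} give
\[
S(\Gamma_A)-S(\Gamma_{A\setminus C})\le\Phi(M(C))+1024\,L\,D(C)\le\Phi(M(C))+\frac12D(C).
\]
As $I(C)=0$, the set $E=C$ violates \eqref{minimal}. Therefore $|A|=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_low}]
By \eqref{BD} we have $r_1\le R$, so $\lambda_k\le c_NR^{-2}$ does imply $\lambda_k\le c_Nr_1^{-2}$. By scaling we may assume $r_1=1$, so that $\lambda_1(B_1)=\lambda_1\le\lambda_k\le c_N$. This forces $\beta\le c_N$. Otherwise, monotonicity in the Robin parameter and \eqref{ballbounds} would give $\lambda_1(B_1)\ge Nc_N-c_N^2>c_N$.

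For $j\le k$ let $v_j=\omega_Nr_j^N$ and
\[
m_j=-\frac\beta{\omega_N\ell'(v_j)}=\frac{\beta r_j^N}{p(v_j)\lambda_j}.
\]
By Lemma \ref{lem_ball}, $0<m_j\le N\beta/\lambda_1\le N/(N-\beta)<3/2$. As $\ell$ is convex, the infimum defining $\Phi(m_j)$ is attained at $v_j$. Hence
\[
\Phi(m_j)=m_j\lambda_j+\beta r_j^N=(1+p(v_j))\,m_j\lambda_j\le Lm_j,
\]
and so $\Psi(m_j)=m_j\lambda_j+\beta r_j^N$.

We choose the eigenfunctions so that each $u_j$ vanishes outside one connected component $\Omega_j$ of $\Omega$. Then we apply Lemma \ref{lem_vector} to $\bu=(\sqrt{m_1}\,u_1,\dots,\sqrt{m_k}\,u_k)$. Here $\Gamma$ is diagonal with entries $m_j$, and
\[
\int_\Omega|\nabla\bu|^2dx+\beta\int_{\partial\Omega}|\bu|^2d\h=\sum_{j=1}^km_j\lambda_j .
\]
This sum cancels from the two sides of \eqref{vector}, which leaves
\begin{equation}\label{remainder}
\sum_{j=1}^kr_j^N+\frac1{2\beta}\int_\Omega\big(|\nabla\bu|^2-|\nabla|\bu||^2\big)dx\le R^N .
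\end{equation}
The integrand is nonnegative, and \eqref{packing} follows.

If equality holds in \eqref{packing}, then by \eqref{remainder} the direction $\bu/|\bu|$ is locally constant on $\{\bu\ne0\}$. If $\Omega_i=\Omega_j$ for some $i\ne j$, then $u_i$ and $u_j$ would be linearly dependent on an open subset of this component, and by analyticity on all of it. This is impossible, so $\Omega_1,\dots,\Omega_k$ are distinct. From $\ell(|\Omega_j|)\le\lambda_1(\Omega_j)\le\lambda_j=\ell(v_j)$ we get $|\Omega_j|\ge v_j$. Since $\sum v_j=|\Omega|$, all these inequalities are equalities and $\Omega$ has no other component. By the equality case of \eqref{BD}, each $\Omega_j$ is a ball.

Conversely, let $\Omega$ be a union of $k$ disjoint balls. The largest has radius $r_1$. By \eqref{second} and the hypothesis on $\lambda_k$, the numbers $\lambda_1,\dots,\lambda_k$ are the first eigenvalues of these balls. So the $r_j$ are their radii, and equality holds.
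\end{proof}

\section{Lieb--Thirring inequalities and the range of the first eigenvalues}\label{sec_appl}

Because \eqref{pointwise} holds at each point, it can be integrated against a potential. We use the trace inequality of Lieb and Thirring \cite{LT,Ar}: for bounded nonnegative operators $X,Y$ and $p\ge1$,
\begin{equation}\label{ALT}
\tr\,(X^{1/2}YX^{1/2})^p\le\tr\,(X^{p/2}Y^pX^{p/2}).
\end{equation}

\begin{corollary}\label{cor_LT}
Let $\sigma\ge0$ and $0\le W\in L^{N+\sigma}(\Omega)$. Let $-E_1\le-E_2\le\dots$ be the negative eigenvalues of $-\Delta+\tau_N\beta^2-W$ with the Robin condition. Then, with the convention $0^0=1$,
\begin{equation}\label{LTineq}
\sum_jE_j^\sigma\le\frac{\sigma^\sigma}{(N+\sigma)^{N+\sigma}\,\omega_N\beta^N}\int_\Omega W^{N+\sigma}dx .
\end{equation}
For every $N$, $\sigma$ and $\beta$, no smaller constant is valid for all $\Omega$ and $W$.
\end{corollary}

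For $\sigma=0$ the left-hand side is the number of negative eigenvalues, and \eqref{LTineq} is an inequality of Cwikel--Lieb--Rozenblum type.

\begin{proof}
By truncation and the min-max principle we may assume $W$ bounded. Let $p=N+\sigma$, $a=N/p$ and $c=a^a(1-a)^{1-a}$, so that $t^aE^{1-a}\le c\,(t+E)$ for all $t,E>0$. If $\phi$ lies in the span of the first $j$ eigenfunctions of $H-W$, then
\[
\int_\Omega W\phi^2dx\ge Q(\phi,\phi)+E_j\|\phi\|_{L^2}^2\ge c^{-1}E_j^{1-a}\|H^{a/2}\phi\|_{L^2}^2 .
\]
So the $j$-th largest eigenvalue of $G^{a/2}WG^{a/2}$ is at least $c^{-1}E_j^{1-a}$. Since $(1-a)p=\sigma$ and $ap=N$, inequalities \eqref{ALT} and \eqref{pointwise} give
\begin{align*}
\sum_jE_j^\sigma&\le c^p\tr\,(G^{N/2}W^pG^{N/2})=c^p\int_\Omega W^p\sum_i\frac{u_i^2}{(\lambda_i+\tau_N\beta^2)^N}\,dx\\
&\le c^p\kappa^N\int_\Omega W^pdx ,
\end{align*}
which is \eqref{LTineq}. For optimality, take $\Omega=B_r$ and the constant potential $W=p\beta/r+2\tau_N\beta^2$. By \eqref{ballbounds}, $E_1>\sigma\beta/r$, and the ratio of the two sides of \eqref{LTineq} tends to $1$ as $r\to0$.
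\end{proof}

We also obtain the optimal short-time constant in the heat kernel estimate of Daners \cite{D00b}.

\begin{corollary}
The Robin heat kernel $k_t^\Omega$ satisfies, for all $t>0$,
\[
\frac1{\omega_N(e\beta t)^N}\le\sup_\Omega\,\sup_{x,y\in\Omega}k^\Omega_t(x,y)\le\frac{e^{\tau_N\beta^2t}}{\omega_N(e\beta t)^N}.
\]
\end{corollary}

\begin{proof}
By the Cauchy--Schwarz inequality it suffices to bound $k_t^\Omega(x,x)=\sum_je^{-t\lambda_j}u_j(x)^2$. The upper bound follows from \eqref{pointwise} and the inequality $e^{-ts}\le(N/(ets))^N$ with $s=\lambda_j+\tau_N\beta^2$. For the lower bound take $\Omega=B_{\beta t}$. By \eqref{ballbounds}, the mean of $k_t^\Omega(x,x)$ over this ball is at least $e^{-N}/|B_{\beta t}|$.
\end{proof}

Theorem \ref{th_low} determines the range of the first $k$ eigenvalues below the threshold.

\begin{corollary}\label{cor_range}
Let $R>0$ and $0<t_1\le\dots\le t_k\le c_NR^{-2}$. There is a bounded open Lipschitz set $\Omega$ with $|\Omega|=|B_R|$ and $\lambda_j(\Omega)=t_j$ for $j=1,\dots,k$ if and only if
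\[
\ell^{-1}(t_1)+\dots+\ell^{-1}(t_k)\le|B_R| .
\]
In that case $\Omega$ can be taken to be a finite union of disjoint balls.
\end{corollary}

\begin{proof}
Necessity is \eqref{packing}. For sufficiency take balls of measures $\ell^{-1}(t_j)$ with disjoint closures. Distribute the remaining measure, if any, among further balls so small that their first eigenvalues exceed $t_k$. By \eqref{second}, the first $k$ eigenvalues of the union are $t_1,\dots,t_k$.
\end{proof}

\begin{remark}
Suppose that $\Omega$ satisfies the hypothesis of Theorem \ref{th_low} and is not a union of $k$ disjoint balls. Dilating the balls $B_{r_j}$ until their total measure is $|\Omega|$, we obtain a set whose first $k$ eigenvalues are \emph{all} strictly smaller than those of $\Omega$. In this range, the minimization of any nondecreasing function of $\lambda_1,\dots,\lambda_k$ is thus a finite-dimensional problem.

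For instance, consider $\sum_{j\le k}a_j\lambda_j$ with $a_j\ge0$ and $a_k>0$. By \eqref{ballbounds}, a set which does at least as well as $k$ equal balls has $a_k\lambda_k\le N\beta k^{1/N}R^{-1}\sum a_j$. Hence, for small $\beta R$, the minimizers are exactly the unions of $k$ disjoint balls whose measures $v_1\ge\dots\ge v_k$ minimize the convex function $\sum a_j\ell(v_j)$ subject to $\sum v_j=|B_R|$.
\end{remark}

\section{Conclusions and open problems}

Once several balls are allowed, the isoperimetric comparison for Robin conditions extends from the first eigenvalue to the entire spectrum. Example \ref{ex_balls} shows that the constant and the exponent in Theorem \ref{th_all} are optimal, and Example \ref{ex_plane} shows that $\tau_2=1$ is optimal. We do not expect the values of $\tau_N$ for $N\ge3$, or of $c_N$, to be optimal. Some threshold is necessary in Theorem \ref{th_low}, as Example \ref{ex_threshold} shows.

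\medskip
\noindent{\bf Open Problem 1} What is the least $\tau_N$ for which \eqref{trace} holds when $N\ge3$? What is the largest admissible $c_N$ in Theorem \ref{th_low}?
\medskip

For Dirichlet conditions the ball maximizes $\sum_j\lambda_j^{-s}$ for every $s>N/2$ \cite{Lu}. For Robin conditions this fails when $N/2<s<N$, by Example \ref{ex_balls}. For $s\ge N$, on the other hand, \eqref{trace}, \eqref{BD} and \eqref{ballbounds} give
\[
\Big(\sum_j\lambda_j(\Omega)^{-s}\Big)^{1/s}\le\Big(1+\frac{\tau_N\beta^2}{\lambda_1(\Omega^\sharp)}\Big)\frac1{\lambda_1(\Omega^\sharp)},
\]
so the ball is optimal up to a factor which tends to $1$ as $\beta R\to0$.

\medskip
\noindent{\bf Open Problem 2} Does $\sum_j\lambda_j(\Omega)^{-s}\le\sum_j\lambda_j(\Omega^\sharp)^{-s}$ hold for all $s\ge N$ and all $\beta>0$?
\medskip

\begin{example}\label{ex_balls}
Let $\Omega$ consist of $k$ disjoint balls of radius $r=Rk^{-1/N}$. For any $\tau\ge0$ and $s>0$, \eqref{ballbounds} gives
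\[
\sum_j(\lambda_j+\tau\beta^2)^{-s}\ge R^N\,r^{s-N}\,(N\beta+\tau\beta^2r)^{-s}.
\]
As $k\to\infty$, the right-hand side tends to $(R/(N\beta))^N$ if $s=N$, and to infinity if $s<N$.
\end{example}

\begin{example}\label{ex_plane}
Let $N=2$ and $\Omega=(0,a)^2$. The Robin eigenvalues lie below the Dirichlet eigenvalues $\pi^2(i^2+l^2)/a^2$, $i,l\ge1$. Hence, for $\tau>0$,
\[
\liminf_{a\to\infty}\frac1{|\Omega|}\sum_j\frac1{(\lambda_j+\tau\beta^2)^2}\ge\frac1{4\pi^2}\int_{\R^2}\frac{d\xi}{(|\xi|^2+\tau\beta^2)^2}=\frac1{4\pi\tau\beta^2}.
\]
So \eqref{planar} is asymptotically attained, and it fails with any smaller shift.

Next let $\Omega$ be a disk of any radius $R$, and let $\gamma(r)$ be the Robin Green function of $-\Delta+\beta^2$ with pole at the center. The radial equation gives
\[
\big(r^2(\gamma'^2-\beta^2\gamma^2)\big)'=-2\beta^2r\gamma^2 .
\]
The quantity differentiated tends to $1/(4\pi^2)$ as $r\to0$, and it vanishes at $r=R$ by the boundary condition. Thus $\int_\Omega\gamma^2dx=1/(4\pi\beta^2)$. By Parseval's identity, \eqref{pointwise} is an equality at the center.
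\end{example}

\begin{example}\label{ex_threshold}
If $\Omega=B_R$, then $r_1=R$, so \eqref{packing} fails for $k=2$. As $\beta\to0$, the product $R^2\lambda_2(B_R)$ tends to the first nonzero Neumann eigenvalue of the unit ball. Therefore $c_N$ cannot be replaced by any number larger than that eigenvalue.
\end{example}

\end{document}
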